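\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Reconstruction of an isotropic stored energy function\\ from a single deformation field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
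\maketitle

\begin{abstract}
We prove that one generic static deformation determines the stored energy of a homogeneous isotropic hyperelastic solid on the strains that it attains, up to a constant factor and a null Lagrangian. The energy is an arbitrary smooth, strongly elliptic function of the strain, and no stress or pressure is measured. Uniqueness, a reconstruction procedure and local Lipschitz stability follow from a rank condition on the measured field. For every material, this condition holds under almost every polynomial boundary displacement near a homogeneous state. If the energy is analytic, it holds almost everywhere along entire branches of large deformations. We treat compressible solids in two and three dimensions and incompressible solids in three.
\end{abstract}

\section{Introduction}

We study the determination of the stored energy function $W$ of a homogeneous isotropic hyperelastic solid from one deformation $y$ satisfying
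\begin{equation}\label{eq:comp}
\dv DW(\nabla y)=0\quad\text{in }\Omega,\qquad y|_{\partial\Omega}=g,
\end{equation}
or, if the solid is incompressible,
\begin{equation}\label{eq:incomp}
\dv\big(DW(\nabla y)-p\cof\nabla y\big)=0,\quad \det\nabla y=1\quad\text{in }\Omega,\qquad y|_{\partial\Omega}=g.
\end{equation}
The field $y$ is known inside the body. The stress and the pressure $p$ are unknown, and no functional form is assumed for $W$.

The problem comes from the testing of rubbers and soft tissues. The classical procedure \cite{RS} uses a long series of homogeneous deformations, each of which gives the stress at one strain. Digital image and volume correlation measure an entire heterogeneous deformation at once, and it has become a goal of experimental mechanics to replace the series by one such test \cite{PG}. Algorithms designed for this purpose include the virtual fields method \cite{VFM}, data-driven identification \cite{Leygue}, and the discovery of constitutive laws by sparse regression \cite{FKD} or by neural networks \cite{Thak,AKP}. Computations in \cite{Thak,AKP} indicate that a single experiment can suffice. It is also pointed out in \cite{Thak} that, in the absence of stress data, different laws might explain the same observations.

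The uniqueness theorems that we know of either restrict the law or use many experiments. Energies in the span of finitely many known functions are considered in \cite{SW,SS}. For general analytic systems with a finite dictionary of terms, Boull\'e, Halikias, Otto and Townsend \cite{BHOT} prove that if one experiment identifies the coefficients, then almost every experiment does. Nonlinear elastic tensors are recovered in \cite{JK} from the boundary stresses produced by families of displacements. In the opposite direction, Ericksen \cite{E54,E55} studied the universal deformations, which are equilibria of all isotropic materials and so reveal nothing about $W$. The semi-inverse method asks which materials admit a given deformation of special form; see \cite{DDS}. To our knowledge it has remained open whether one deformation can determine $W$ among all isotropic energies. We show that it can, for every strongly elliptic material, and that such deformations are the typical ones.

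Once $y$ is given, the equilibrium equations are linear and overdetermined in $W$. We differentiate them, as in the formal theory of such systems \cite{Spencer}, and obtain linear constraints on the Taylor coefficients of $W$ at each attained strain. These coefficients are then found as the normal to a hyperplane spanned by the data. This last step, and the use of polynomial solutions to certify the rank, are taken from the work of Bal, Monard and Uhlmann \cite{BMU} on linear anisotropic elasticity, which extends \cite{BU}. There the rank is provided by many independent fields. With one field, it has to come from higher derivatives, which the unknown material itself constrains. Our main task is to prove that these derivatives remain free enough to exclude every other energy.

\section{Main results}\label{sec:main}

\paragraph{Notation and definitions.}
Let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary. We treat two cases together.
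\begin{center}
\begin{tabular}{llllcc}
case & $\M$ & invariants $I(F)$ & $\cL$ & $m$ & $t$\\ \hline
(C), $n=2$ & $GL_+(2)$ & $(|F|^2,\det F)$ & $\mathrm{span}\{1,\det\}$ & 2 & 3\\
(C), $n=3$ & $GL_+(3)$ & $(|F|^2,|\cof F|^2,\det F)$ & $\mathrm{span}\{1,\det\}$ & 3 & 3\\
(I), $n=3$ & $SL(3)$ & $(|F|^2,|\cof F|^2)$ & $\mathrm{span}\{1\}$ & 2 & 2
\end{tabular}
\end{center}
Case (C) refers to \eqref{eq:comp} and case (I) to \eqref{eq:incomp}. Here $\M$ is the set of admissible deformation gradients, $m$ is the number of invariants, and $t=1+\dim\cL$. Adding an element of $\cL$ to $W$ does not change the equations. Plane strain, and plane stress with the reduced energy, fall under (C) with $n=2$.

An \emph{isotropic energy} is a $C^\infty$ function $W$ on an open subset of $\M$, the set and the function being invariant under $F\mapsto RFQ$ for $R,Q\in SO(n)$. In case (I) we extend $W$ off $SL(3)$ so that it is homogeneous of degree zero. Another extension changes $DW(F)$ on $SL(3)$ by a scalar multiple of $\cof F$, which is absorbed by the pressure. With $F=\nabla y$, the first equation in \eqref{eq:incomp} is equivalent to
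\begin{equation}\label{eq:gradp}
F^T\dv DW(F)=\nabla p .
\end{equation}
An \emph{equilibrium} is a solution of the differential equations, without regard to boundary values.

We say that $W$ is \emph{strongly elliptic} at $F$ if $D^2W(F)[H,H]>0$ for each rank-one matrix $H$ tangent to $\M$ at $F$. The open set of such $F$ is denoted by $\M_W$. A matrix is \emph{simple} if its singular values are distinct. Near a simple matrix we have $W=w\circ I$ on $\M$, where $w$ is a smooth function of $z\in\R^m$. We identify $W$ with $w$, and $\cL$ with a space of affine functions of $z$. The $k$-jet $j^kw(z)$ is the Taylor polynomial of degree $k$ at $z$.

The following lemma will be used throughout.

\begin{lemma}\label{lem:iso}
Let $F\in\M$ be simple, and let $Z$ be an isotropic energy defined at $F$.
\begin{itemize}
\item[(i)] If $Z$ is strongly elliptic at $F$, then its $1$-jet at $I(F)$ is not that of an element of $\cL$.
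\item[(ii)] If $D^2Z(F)[H,H]=0$ for all rank-one $H$ tangent to $\M$, then its $2$-jet at $I(F)$ is that of an element of $\cL$.
\end{itemize}
\end{lemma}

\paragraph{Statement of the results.}
Given a deformation $y$, set $F=\nabla y$ and $\iota=I(F)$. For a function $\varphi$ of $z\in\R^m$, define
\begin{equation}\label{eq:E}
E[y]\varphi=\begin{cases}\dv D(\varphi\circ I)(F)&\text{in case (C)},\\
\curl\big(F^T\dv D(\varphi\circ I)(F)\big)&\text{in case (I)}.\end{cases}
\end{equation}
If $y$ is an equilibrium of $W$, then $E[y]w=0$ wherever $F$ is simple. By the chain rule,
\begin{equation}\label{eq:cgamma}
E[y]\varphi=\sum_\gamma c_\gamma\,(\partial^\gamma\varphi)\circ\iota ,
\end{equation}
where $1\le|\gamma|\le2$ in case (C) and $1\le|\gamma|\le3$ in case (I). The $c_\gamma$ are polynomials in the derivatives of $y$ of order at most two and three, respectively. In case (I) we also use the vector field $X=(\nabla\iota_1\times\nabla\iota_2)\cdot\nabla$, which annihilates every function of $\iota$. For $r\ge3$, let
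\begin{equation}\label{eq:B}
B_r(y,x)\varphi=\begin{cases}\big(\partial^\beta E[y]\varphi\,(x)\big)_{|\beta|\le r-2}&\text{in case (C)},\\[2pt]
\big(X^kE[y]\varphi\,(x)\big)_{0\le k\le r-3}&\text{in case (I)}.\end{cases}
\end{equation}
This is a linear function of $j^d\varphi(\iota(x))$, where $d=r$ in case (C) and $d=3$ in case (I). We regard $B_r(y,x)$ as a matrix acting on the numbers $\partial^\gamma\varphi(\iota(x))$, $|\gamma|\le d$. Its entries are universal polynomials in the derivatives of $y$ at $x$ of orders $1$ to $r$. Let $K_r(y,x)$ be its kernel.

\begin{hypothesis}\label{hyp}
Let $r\ge3$, and let $y$ be of class $C^{r+1}$ near the point $x$.
\begin{itemize}
\item[A.] The matrix $\nabla y(x)$ is simple, and $\nabla\iota(x)$ has rank $m$.
\item[B.] $\dim K_r(y,x)\le t$.
\end{itemize}
\end{hypothesis}

\begin{remark}\label{rem:poly}
The hypothesis involves only the measured field. It is equivalent to $\Pi_r(j^ry(x))\ne0$ for a universal polynomial $\Pi_r$: the product of the discriminant of $F^TF$, of $\det(\nabla\iota\,\nabla\iota^T)$, and of the sum of the squares of the minors of $B_r$ whose size is the number of columns minus $t$. In particular, it is an open condition.
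\end{remark}

Under this hypothesis $W$ can be computed by linear algebra and an integration (Section \ref{sec:algo}). The result is unique and stable in the following sense.

\begin{theorem}[Uniqueness and stability]\label{thm:unique}
Let $y\in C^{r+1}(\omega)$ be an equilibrium of an isotropic energy $W$ in a connected open set $\omega$, with $\nabla y(\omega)\subset\M_W$.
\begin{itemize}
\item[(i)] Suppose that Hypothesis \ref{hyp} holds on a dense subset of $\omega$. If $y$ is also an equilibrium of an isotropic energy $\widetilde W$, with any pressure in case (I), then there are $a\in\R$ and $\ell\in\cL$ such that
\[
\widetilde W=aW+\ell\qquad\text{on }\nabla y(\omega).
\]
The first derivatives of the two sides along $\M$ also agree on this set.
\item[(ii)] Suppose that Hypothesis \ref{hyp} holds at $x_0$. There are balls $\omega_0\ni x_0$ and $V\ni\iota(x_0)$, and constants $\delta,C>0$, with the following property. If $\tilde y$ is an equilibrium in $\omega_0$ of any isotropic energy $\widetilde W$, and $\|\tilde y-y\|_{C^{r+1}(\omega_0)}\le\delta$, then for some $a\in\R$ and $\ell\in\cL$,
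\begin{equation}\label{eq:stab}
\|\tilde w-aw-\ell\|_{C^2(V)}\le C\,|a|\,\|\tilde y-y\|_{C^{r+1}(\omega_0)}.
\end{equation}
\end{itemize}
\end{theorem}

No ellipticity is required of $\widetilde W$. The constant $a$ and the function $\ell$ cannot be obtained from kinematic data, since $y$ is an equilibrium of $aW+\ell$ for all of them.

We next describe the experiments that satisfy the hypothesis. Let $\cG$ be any finite-dimensional space of smooth maps $\overline\Omega\to\R^n$ that contains the polynomial maps of degree at most $19$. For example, $\cG$ may consist of these polynomials alone. Put $\cG_0=\cG$ in case (C), and let $\cG_0$ be the analytic hypersurface $\{g\in\cG:\int_\Omega\det\nabla g=|\Omega|\}$ in case (I).

Fix $\alpha\in(0,1)$. An equilibrium $y\in C^{20,\alpha}(\overline\Omega)$ is \emph{regular} if $\nabla y(\overline\Omega)\subset\M_W$ and the Dirichlet problem linearized at $y$ is uniquely solvable, in the H\"older spaces listed in Section \ref{sec:generic}. A \emph{branch issued from} $F_0$ is a continuous family $(y_g)_{g\in\cO}$ of regular equilibria with $y_g=g$ on $\partial\Omega$. Here $\cO$ is a connected open subset of $\cG_0$ containing $g_0(x)=F_0x$, and we require $y_{g_0}=g_0$. A branch thus consists of states reached from a homogeneous one by loading, without loss of ellipticity or bifurcation. The strains may be large.

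\begin{theorem}[Almost every test determines the material]\label{thm:generic}
Let $W$ be an isotropic energy and let $F_0\in\M_W$. Branches issued from $F_0$ exist, and each of them has the following properties.
\begin{itemize}
\item[(i)] There is a neighborhood $\cO'\subset\cO$ of $g_0$ such that, for all $g\in\cO'$ outside a meager set of measure zero, $y_g$ satisfies Hypothesis \ref{hyp} with $r=19$ on an open dense subset of $\Omega$.
\item[(ii)] If $W$ is real analytic, the same holds with $\cO'=\cO$.
\end{itemize}
\end{theorem}

For all these $g$, the restriction of $y_g$ to any connected open subset of $\Omega$ determines $W$, in the sense of Theorem \ref{thm:unique}, on the strains attained there. The invariants of these strains cover an open subset of $\R^m$. If $W$ and $\widetilde W$ are analytic on a common connected domain, it follows that $\widetilde W=aW+\ell$ on the whole domain. There are no exceptional materials, and $F_0$ may be the identity. The number $19$ is what the proof gives, and we do not claim that it is optimal.

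\begin{remark}[The assumptions cannot be dropped]
Some $g$ must be excluded, because of the universal deformations.

Material symmetry is needed. In three dimensions, the tensors $F^TF$ attained by finitely many smooth deformations of $\overline\Omega$ form a compact null set in a six-dimensional space. A fully anisotropic energy can be modified off this set, so it is not determined on any open set of strains.

In case (C), the existence of an energy is needed as well. For arbitrary functions $f_k$, the expression $\sum_kf_k(I(F))DI_k(F)$ is an isotropic stress response. Let $y$ be analytic and satisfy Hypothesis \ref{hyp}.A. The equilibrium equations form a square first-order system for the functions $f_k\circ\iota$. In principal axes its symbol is $(\xi_i\,\partial I_k/\partial\lambda_i)_{ik}$, where the $\lambda_i$ are the singular values, and this matrix is invertible when no $\xi_i$ vanishes. By the Cauchy--Kovalevskaya theorem, $y$ is locally an equilibrium for an infinite-dimensional space of such responses.
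\end{remark}

\paragraph{Outline.}
Lemma \ref{lem:iso} is proved in Section \ref{sec:lemma}. Section \ref{sec:algo} gives the reconstruction procedure and proves Theorem \ref{thm:unique}. In Section \ref{sec:fulfil} we construct, for each material, a formal equilibrium that satisfies Hypothesis \ref{hyp}, and we deduce Theorem \ref{thm:generic}.

\section{Proof of Lemma \ref{lem:iso}}\label{sec:lemma}

By isotropy we may take $F=\diag(\lambda_1,\dots,\lambda_n)$, with distinct positive $\lambda_i$. Write $Z=\Phi(\lambda)$ as a function of the singular values, and denote the derivatives of $\Phi$ by subscripts. The Hessian of $Z$ is given by the standard formula \cite{Ball,Ogden}
\begin{equation}\label{eq:hess}
D^2Z(F)[H,H]=\sum_{i,j}\Phi_{ij}H_{ii}H_{jj}+\sum_{i\ne j}\big(\mu_{ij}H_{ij}^2+\nu_{ij}H_{ij}H_{ji}\big),
\end{equation}
where
\[
\mu_{ij}=\mu_{ji}=\frac{\lambda_i\Phi_i-\lambda_j\Phi_j}{\lambda_i^2-\lambda_j^2},\qquad
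\nu_{ij}=\nu_{ji}=\frac{\lambda_j\Phi_i-\lambda_i\Phi_j}{\lambda_i^2-\lambda_j^2}.
\]
For $i\neq j$, the rank-one matrix $H=e_i\otimes e_j$ is tangent to $\M$, and $D^2Z(F)[H,H]=\mu_{ij}$. Strong ellipticity therefore gives $\mu_{ij}>0$. The numbers $\mu_{ij}$ depend only on the first derivatives of $Z$ along $\M$, and they vanish for elements of $\cL$. This proves (i).

Under the assumption of (ii), all $\mu_{ij}$ vanish, so $\lambda_i\Phi_i$ does not depend on $i$. In case (C) we subtract a multiple of $\det$ to make it zero. This preserves the assumption, since $\det$ is affine along rank-one lines. In case (I) it is already zero, by homogeneity. Thus all $\Phi_i$ and $\nu_{ij}$ vanish. Taking $H=h\otimes(1,\dots,1)$ in \eqref{eq:hess} gives $\sum\Phi_{ij}h_ih_j=0$. This holds for all $h$ in case (C), and for all $h$ with $\sum h_i/\lambda_i=0$ in case (I). These $h$ are the tangent vectors to the set of admissible singular values. Hence the first and second derivatives of $Z$ as a function of $z$ vanish, and (ii) follows. \qed

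\section{Reconstruction procedure and its stability}\label{sec:algo}

Let $y$ and $W$ be as in Theorem \ref{thm:unique}, and let Hypothesis \ref{hyp} hold at $x_0$. Choose a ball $\omega_0\ni x_0$ on whose closure it holds. Choose also an $m$-dimensional affine slice through $x_0$ on which $\iota$ is a local diffeomorphism. For a small ball $V$ centered at $z_0=\iota(x_0)$, the local inverse is a map $\sigma:\overline V\to\omega_0$ with $\iota\circ\sigma=\mathrm{id}$. Put $B(z)=B_r(y,\sigma(z))$.

Let $T(z)$ be the space of $d$-jets at $z$ of the functions in $\R w+\cL$. It lies in $\ker B(z)$, and it has dimension $t$ by Lemma \ref{lem:iso}(i). Hence
\begin{equation}\label{eq:ker}
\ker B(z)=T(z),\qquad z\in\overline V.
\end{equation}

\subsection{Reconstruction of the jet of $w$ up to a factor}

The columns of $B(z)$ that correspond to $\cL$ are zero. These are the column of $\varphi$ itself and, in case (C), that of $\partial_m\varphi$. Delete them. By \eqref{eq:ker}, the rows of the remaining matrix span a hyperplane. Cramer's rule gives a nonzero normal $q(z)=(q_\gamma(z))$ to this hyperplane, of class $C^1$ after shrinking $V$. For all the remaining $\gamma$,
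\begin{equation}\label{eq:tau}
\partial^\gamma w(z)=\tau(z)\,q_\gamma(z),
\end{equation}
with an unknown scalar function $\tau$.

\subsection{Reconstruction of the factor}

Let $i$ range over $1,\dots,m-1$ in case (C), and over $1,\dots,m$ in case (I). Write $q_i$ and $q_{il}$ for the entries of $q$ that correspond to $\partial_i$ and $\partial_i\partial_l$. By Lemma \ref{lem:iso}(i), the $\partial_iw$ do not vanish together, so $\tau\ne0$ and $\sum_iq_i^2>0$. Differentiating $\partial_iw=\tau q_i$ and using \eqref{eq:tau} again, we obtain
\[
\partial_l\log|\tau|=\frac{\sum_iq_i\,(q_{il}-\partial_lq_i)}{\sum_iq_i^2},\qquad 1\le l\le m.
\]
The right side is known, so $\tau$ is found up to a constant factor. Then \eqref{eq:tau} gives the $\partial_iw$ and all second derivatives of $w$. This determines $w$ on $V$ modulo $\cL$.

\subsection{Proof of Theorem \ref{thm:unique}}

\paragraph{Stability.}
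Let $\varepsilon=\|\tilde y-y\|_{C^{r+1}(\omega_0)}\le\delta$. If $\delta$ is small, the inverse function theorem on the same slice gives $\tilde\sigma:\overline V\to\omega_0$ with $I(\nabla\tilde y)\circ\tilde\sigma=\mathrm{id}$ and $|\tilde\sigma-\sigma|\le C\varepsilon$. The matrices $\nabla\tilde y(\tilde\sigma(z))$ are simple. The matrix $\widetilde B(z)=B_r(\tilde y,\tilde\sigma(z))$ therefore satisfies
\[
\widetilde B(z)\,j^d\tilde w(z)=0,\qquad |\widetilde B(z)-B(z)|\le C\varepsilon .
\]
Let $w_1=w$, and let $w_2,\dots,w_t$ be a basis of $\cL$. Their $1$-jets are independent, so there are linear maps $\Lambda(z)$ from $1$-jets to $\R^t$, smooth in $z$, with $\Lambda(z)j^1w_k(z)=e_k$. Define
\[
c(z)=\Lambda(z)j^1\tilde w(z),\qquad \rho(z)=j^d\tilde w(z)-\sum_kc_k(z)\,j^dw_k(z).
\]
The $1$-jet part of $\rho(z)$ is annihilated by $\Lambda(z)$. Thus $\rho(z)$ lies in a complement of $T(z)$ that depends continuously on $z$ and not on $\tilde w$. By \eqref{eq:ker} and compactness,
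\[
|\rho|\le C|B\rho|=C\,|(B-\widetilde B)j^d\tilde w|\le C\varepsilon\,(|c|+|\rho|).
\]
For small $\delta$ this gives $|\rho|\le C\varepsilon|c|$.

The gradient $\nabla c(z)$ is a linear function of $j^2\tilde w(z)$ with bounded coefficients. This linear function vanishes on each $j^2w_k(z)$, because $c$ is constant when $\tilde w=w_k$. Hence
\[
|\nabla c|\le C|\rho|\le C\varepsilon|c|.
\]
Subtracting an element $\ell\in\cL$ from $\tilde w$, we may assume that $c(z_0)=(a,0,\dots,0)$. Gronwall's inequality along the radii of $V$ gives $|c-c(z_0)|\le C\varepsilon|a|$. Then $|j^2(\tilde w-aw)|\le C|\rho|+C|c-c(z_0)|\le C\varepsilon|a|$ on $V$, which is \eqref{eq:stab}.

\paragraph{Uniqueness.}
Take $\tilde y=y$ in \eqref{eq:stab}. Near each point $x$ where the hypothesis holds, $\widetilde W=aW+\ell$ on a neighborhood of $\nabla y(x)$ in $\M$. It remains to show that $a$ and $\ell$ do not depend on $x$.

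With $F=\nabla y(x)$, let $H=Fe_2\otimes e_1$. This matrix has rank one, and $\det$ is constant on the line $F+\R H$. The function
\[
a(x)=\frac{D^2\widetilde W(F)[H,H]}{D^2W(F)[H,H]}
\]
is of class $C^1$ on all of $\omega$, and it is locally constant on an open dense subset. So its gradient vanishes, and it is constant. In case (C) the same argument applies next to
\[
b(x)=\frac{\big(D\widetilde W(F)-aDW(F)\big):F}{n\det F},
\]
while in case (I) we put $b=0$. It applies finally to $\widetilde W(F)-aW(F)-b\det F$. This proves that $\widetilde W=aW+\ell$ on $\nabla y(\omega)$. The first derivatives agree at $\nabla y(x)$ for a dense set of $x$, hence for all $x$. \qed

\section{Informative deformations: fulfilling Hypothesis \ref{hyp}}\label{sec:fulfil}

\subsection{The problem linearized at a homogeneous state}\label{sec:lin}

Fix $F_0\in\M_W$. For an energy $Z$, let $A_Z(\xi)$ be the symmetric matrix defined by
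\[
v\cdot A_Z(\xi)v=D^2Z(F_0)[v\otimes\xi,v\otimes\xi],
\]
and write $A=A_W$. The equations linearized at $y=F_0x$ form a square system with constant coefficients. In case (C) it is $A(\partial)P=0$. In case (I), by \eqref{eq:gradp}, it is
\[
F_0^TA(\partial)P-\nabla\pi=0,\qquad \tr(F_0^{-1}\nabla P)=0 .
\]
Let $M(\xi)$ be the symbol of this system. It is invertible for real $\xi\ne0$. This is clear in case (C). In case (I), if $F_0^TA(\xi)v=\pi\xi$ and $v\cdot F_0^{-T}\xi=0$, then $v\cdot A(\xi)v=0$, so $v=0$ and $\pi=0$.

\paragraph{Polynomial solutions.}
Let $\cS_k$ be the space of homogeneous vector polynomials $P$ of degree $k$ that solve the linearized system, with some $\pi$ in case (I). Below, the pressure and the last equation are to be ignored in case (C).

\begin{lemma}\label{lem:onto}
Let $k\ge2$.
\begin{itemize}
\item[(i)] $M(\partial)$ maps the homogeneous pairs $(P,\pi)$ of degrees $(k,k-1)$ onto the homogeneous pairs of degrees $(k-2,k-1)$.
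\item[(ii)] Each $\partial_j$ maps $\cS_{k+1}$ onto $\cS_k$.
\end{itemize}
\end{lemma}

\begin{proof}
A nonzero scalar operator with constant coefficients is onto on polynomials. Since $M\,\mathrm{adj}\,M=(\det M)\,\mathrm{Id}$, so is $M(\partial)$. Taking homogeneous parts gives (i).

For (ii), take homogeneous antiderivatives in $x_j$ of a solution $(P,\pi)$. Their image under $M(\partial)$ is independent of $x_j$. As $\det M$ does not vanish identically on $\{\xi_j=0\}$, the argument for (i) applies in the remaining variables. It removes this image by a correction independent of $x_j$.
\end{proof}

A \emph{formal equilibrium} is a power series $y=F_0x+y_2+y_3+\cdots$, with $y_k$ homogeneous of degree $k$, that solves the equations when $W$ is replaced by its Taylor series at $F_0$. In case (I) it comes with a pressure $p=p_1+p_2+\cdots$. Separating degrees, the equations become
\begin{equation}\label{eq:rec}
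M(\partial)(y_k,p_{k-1})=R_k(y_2,\dots,y_{k-1}),\qquad k\ge2,
\end{equation}
where $R_k$ is a polynomial with no constant or linear terms, and $R_2=0$. By Lemma \ref{lem:onto}(i), every solution of the first few of these equations extends to a formal equilibrium. At stage $k$ we are free to add to $y_k$ any element of $\cS_k$.

\paragraph{Rigidity of the $2$-jet.}
From here to the end of Section \ref{sec:formal}, $F_0=\diag(\lambda_1^0,\dots,\lambda_n^0)$ is simple. By \eqref{eq:hess}, for each isotropic $Z$,
\begin{equation}\label{eq:acoustic}
A_Z(\xi)_{ii}=\Phi_{ii}\xi_i^2+\sum_{j\ne i}\mu_{ij}\xi_j^2,\qquad A_Z(\xi)_{ij}=(\Phi_{ij}+\nu_{ij})\xi_i\xi_j\quad(i\ne j).
\end{equation}
It is shown in \cite{BMU} that quadratic solutions characterize a constant linear elasticity tensor up to scale. We need the following counterpart at finite strain.

\begin{lemma}\label{lem:rigid}
Let $Z$ be an isotropic energy defined at $F_0$. In case (C), suppose that $A_Z(\partial)P=0$ for all $P\in\cS_2$. In case (I), suppose that $\curl(F_0^TA_Z(\partial)P)=0$ for all $P\in\cS_3$. Then the $2$-jet of $Z$ at $I(F_0)$ is that of an element of $\R W+\cL$.
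\end{lemma}

\begin{proof}
By Lemma \ref{lem:iso}(ii), it is enough to find $a$ such that $v\cdot(A_Z-aA)(\xi)v=0$ whenever $v\otimes\xi$ is tangent to $\M$.

In case (C), consider the maps $A(\partial)$ and $A_Z(\partial)$ from quadratic fields to $\R^n$. The kernel of the first is contained in that of the second. So $A_Z(\xi)=\Gamma A(\xi)$ for a constant matrix $\Gamma$. Taking $\xi=e_1$ in \eqref{eq:acoustic} shows that $\Gamma$ is diagonal. The $(i,i)$ entry at $\xi=e_j$ gives $\mu_{ij}[Z]=\Gamma_{ii}\,\mu_{ij}[W]$ for $i\ne j$. Since $\mu_{ij}$ is symmetric and $\mu_{ij}[W]>0$, all the $\Gamma_{ii}$ are equal.

In case (I), consider the maps $\curl F_0^TA(\partial)$ and $\curl F_0^TA_Z(\partial)$ on cubic fields with $\tr(F_0^{-1}\nabla P)=0$. They take values in $\R^3$, and the first has kernel $\cS_3$. So the second is $\Gamma$ times the first, for a constant matrix $\Gamma$. Applying them to $P=(\xi\cdot x)^3v$ gives
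\[
\xi\times F_0^TA_Z(\xi)v=\Gamma\big(\xi\times F_0^TA(\xi)v\big)\qquad\text{whenever }v\cdot F_0^{-T}\xi=0 .
\]
Since $M(\xi)$ is invertible, $\xi\times F_0^TA(\xi)v$ runs through the whole plane $\xi^\perp$. Hence $\Gamma$ maps every plane into itself, and $\Gamma=a\,\mathrm{Id}$. Then $(A_Z-aA)(\xi)v$ is parallel to $F_0^{-T}\xi$, and therefore orthogonal to $v$.
\end{proof}

\subsection{A formal equilibrium of maximal rank}\label{sec:formal}

Hypothesis \ref{hyp} depends only on a jet of $y$, so it makes sense for a formal equilibrium at $x=0$. We write $K_r(y)=K_r(y,0)$. Let $T\subset K_r(y)$ be the $t$-dimensional space of jets of $\R w+\cL$ at $I(F_0)$.

\begin{proposition}\label{prop:formal}
For every simple $F_0\in\M_W$ there is a formal equilibrium with $\nabla y(0)=F_0$ that satisfies Hypothesis \ref{hyp} with $r=19$.
\end{proposition}

The equations and the hypothesis are invariant under $y(x)\mapsto Ry(Qx)$ for $R,Q\in SO(n)$, so there is no loss in taking $F_0$ diagonal. In each case we shall choose $y_2\in\cS_2$ so that Hypothesis \ref{hyp}.A holds, and prove two statements about the formal equilibria $y$ with this quadratic part.
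\begin{itemize}
\item[(a)] $\dim K_3(y)\le10$, and the natural maps $K_{r+1}(y)\to K_r(y)$ are injective for $r\ge3$.
\item[(b)] Let $r\ge3$ and $\varphi\in K_r(y)$. Suppose that $\varphi$ is in the image of $K_{r+2}(y')$ for every formal equilibrium $y'$ that agrees with $y$ up to degree $r$. Then $\varphi\in T$.
\end{itemize}
These statements imply the proposition. Indeed, if $\dim K_r(y)>t$, we apply (b) to an element outside $T$ and obtain $y'$ with $\dim K_{r+2}(y')<\dim K_r(y)$. Starting at $r=3$, at most eight such steps bring the dimension down to $t$, where it stays by (a).

In the proof of (b), for each $P\in\cS_{r+1}$ we choose a formal equilibrium
\[
y^P=y+P+O(|x|^{r+2}),\qquad y^0=y.
\]
We write $A_\varphi$ for the matrix $A_Z$ of the energy $Z$ defined by $\varphi$. Note that we may subtract any element of $T$ from $\varphi$ without affecting the assumption or the conclusion of (b).

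\begin{proof}[Proof of (a) and (b) in case (C)]
We use $s_i=\lambda_i-\lambda_i^0$ as coordinates in place of $z$. Here $\lambda_i(F)$ is the singular value near $\lambda_i^0$, so that $D\lambda_i(F_0)=e_i\otimes e_i$.

\paragraph{Step 1. Choice of $y_2$ and proof of (a).}
For each $i$ pick an index $j\ne i$ and set, with the coefficients of $W$,
\[
(y_2)_i=\tfrac12x_i^2-\tfrac12(\Phi_{ii}/\mu_{ij})\,x_j^2 .
\]
By \eqref{eq:acoustic}, $y_2\in\cS_2$. Moreover $s(\nabla y(x))=x+O(|x|^2)$, so Hypothesis \ref{hyp}.A holds.

Let $\psi(s)$ be homogeneous of degree $k\ge2$. The stress that it defines along $y$ is $\diag(\partial_i\psi(x))+O(|x|^k)$. Therefore
\begin{equation}\label{eq:symbol}
E[y]\psi=\big(\partial_i^2\psi(x)\big)_{1\le i\le n}+O(|x|^{k-1}).
\end{equation}
It follows that the lowest-order term of any element of $K_r(y)$ is annihilated by every $\partial_i^2$. It is thus a combination of square-free monomials, and has degree at most $n\le3$. This gives $\dim K_3(y)\le2^n\le8$, and also the injectivity of truncation.

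\paragraph{Step 2. The $2$-jet of $\varphi$.}
Let $\varphi$ be as in (b), and let $\varphi^P\in K_{r+2}(y^P)$ extend it. Then $\varphi^P=\varphi^0+\psi_{r+1}+\psi_{r+2}$, where $\psi_k$ is homogeneous of degree $k$ and depends on $P$. Both $E[y^P]\varphi^P$ and $E[y]\varphi^0$ are $O(|x|^{r+1})$. Subtracting them,
\begin{equation}\label{eq:diff}
\big(E[y^P]-E[y]\big)\varphi^0+E[y^P](\psi_{r+1}+\psi_{r+2})=O(|x|^{r+1}).
\end{equation}
By \eqref{eq:symbol}, the part of degree $r-1$ reads
\begin{equation}\label{eq:first}
f_i+\partial_i^2\psi_{r+1}=0,\qquad f:=A_\varphi(\partial)P .
\end{equation}
Eliminating $\psi_{r+1}$, we find that $\partial_j^2f_i=\partial_i^2f_j$ for all $P\in\cS_{r+1}$ and all $i\ne j$.

Let $\mathsf R_i$ be the reflection that changes the sign of $x_i$. By \eqref{eq:acoustic}, the substitution $P\mapsto\mathsf R_iP\circ\mathsf R_i$ preserves $\cS_{r+1}$ and replaces $f$ by $\mathsf R_if\circ\mathsf R_i$. It changes the sign of $f_i$ but not that of $f_j$. So we also have $-\partial_j^2f_i=\partial_i^2f_j$, and hence $\partial_j^2f_i=0$.

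By Lemma \ref{lem:onto}(ii), each $Q\in\cS_2$ equals $\partial_j^{r-1}P$ for some $P\in\cS_{r+1}$. Since $r-1\ge2$,
\[
(A_\varphi(\partial)Q)_i=\partial_j^{r-1}f_i=0 .
\]
Thus Lemma \ref{lem:rigid} applies. After subtracting an element of $T$, we may assume that the $2$-jet of $\varphi$ is zero.

\paragraph{Step 3. The cubic term.}
If $n=2$, Step 1 now gives $\varphi=0$. Let $n=3$, and suppose that $\varphi\ne0$. By Step 1 we may normalize $\varphi=s_1s_2s_3+O(|s|^4)$. Now $A_\varphi=0$, so \eqref{eq:first} gives $\psi_{r+1}=0$, as $r+1\ge4$.

Along $y$, the Hessian in $F$ of the energy $\varphi^0$ is the map
\[
H\longmapsto\diag\Big(\sum_j\partial_i\partial_j(x_1x_2x_3)\,H_{jj}\Big)_i+O(|x|^2)H .
\]
The part of degree $r$ in \eqref{eq:diff} is therefore $h_i+\partial_i^2\psi_{r+2}=0$. With $u_j=\partial_jP_j$, the first two components of $h$ are
\[
h_1=\partial_1(x_3u_2+x_2u_3),\qquad h_2=\partial_2(x_3u_1+x_1u_3).
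\]
Eliminating $\psi_{r+2}$ gives, for all $P\in\cS_{r+1}$,
\[
x_3\,\partial_1\partial_2^2u_2+\partial_1\partial_2^2(x_2u_3)=x_3\,\partial_1^2\partial_2u_1+\partial_1^2\partial_2(x_1u_3).
\]
The substitution $P\mapsto\mathsf R_kP\circ\mathsf R_k$ replaces each $u_j$ by $u_j\circ\mathsf R_k$. With $k=3$, it separates the terms that contain the factor $x_3$ from the others, and we obtain $\partial_1\partial_2^2u_2=\partial_1^2\partial_2u_1$. With $k=1$, it separates the two sides of this identity. Hence $\partial_1\partial_2^3P_2=0$ for all $P\in\cS_{r+1}$.

By Lemma \ref{lem:onto}(ii), there is $P\in\cS_{r+1}$ with $\partial_1\partial_2^{r-2}P=y_2$. For this $P$ we have $\partial_1\partial_2^rP_2=\partial_2^2(y_2)_2=1$. Since $r\ge3$, this is a contradiction, and (b) follows.
\end{proof}

\begin{proof}[Proof of (a) and (b) in case (I)]
The spaces $K_r(y)$ decrease with $r$ inside the ten-dimensional space of $3$-jets in two variables. This is (a). For (b) we use the coordinates $s_i=\log(\lambda_i/\lambda_i^0)$, which lie in the plane $\Sigma=\{s_1+s_2+s_3=0\}$.

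\paragraph{Step 1. Choice of $y_2$.}
To $Q\in\cS_2$ we associate the vectors $N_k(Q)\in\Sigma$ with components
\[
N_k(Q)_i=\partial_k\partial_iQ_i/\lambda_i^0,\qquad k=1,2,3.
\]
If $Q$ is the quadratic part of $y$, then $N_k(Q)=\partial_k[s(\nabla y)](0)$. Every triple of vectors in $\Sigma$ arises in this way. Indeed, integrate $\partial_iQ_i=\lambda_i^0\sum_k(N_k)_ix_k$ in $x_i$. Then $\tr(F_0^{-1}\nabla Q)=0$, and the constant vector $F_0^TA(\partial)Q$ is a gradient.

Choose $y_2$ so that its vectors $N_1,N_2$ form a basis of $\Sigma$ and $N_3=0$. Then Hypothesis \ref{hyp}.A holds, and $X=\kappa\,\partial_3$ at the origin, with $\kappa\ne0$.

\paragraph{Step 2. The $2$-jet of $\varphi$.}
Let $\varphi$ be as in (b). The quantity $X^{r-2}E[y]\varphi(0)$ involves the derivatives of $y$ up to order $r+1$. It is affine in those of order $r+1$, and the coefficients of $X$ involve only two derivatives of $y$. Replacing $y$ by $y^P$ therefore changes it by
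\[
\kappa^{r-2}\curl\big(F_0^TA_\varphi(\partial)\,\partial_3^{r-2}P\big).
\]
This must vanish for all $P\in\cS_{r+1}$. By Lemma \ref{lem:onto}(ii), $\partial_3^{r-2}P$ is an arbitrary element of $\cS_3$. Thus Lemma \ref{lem:rigid} applies, and we may assume that the $2$-jet of $\varphi$ is zero.

\paragraph{Step 3. The cubic term.}
Let $\psi$ be the third derivative of $\varphi$ with respect to $s$, a symmetric trilinear form on $\Sigma$. We must show that $\psi=0$. In \eqref{eq:cgamma}, the coefficients $c_\gamma$ with $|\gamma|=3$ depend only on $\nabla y$ and $\nabla^2y$. Since $X$ annihilates functions of $\iota$, we have for all $k$
\[
X^kE[y]\varphi(0)=X^k\big[G(\nabla y,\nabla^2y)\big](0),\qquad G:=\sum_{|\gamma|=3}\partial^\gamma\varphi(I(F_0))\,c_\gamma .
\]

We compute $G(F_0,\nabla^2Q)$ for $Q\in\cS_2$. It equals $E[y']\varphi(0)$ for any $y'$ that begins with $F_0x+Q$. Regard $\varphi\circ I$ as a function $\hat\varphi$ of $s\in\R^3$, with $2$-jet zero at the origin. Since $Ds_i(F_0)=e_i\otimes e_i/\lambda_i^0$, the $i$-th component of $F^T\dv D(\varphi\circ I)(F)$ along $y'$ is
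\[
\partial_{x_i}\big[(\partial_{s_i}\hat\varphi)(s(\nabla y'))\big]+O(|x|^2).
\]
Taking the curl at the origin, we find that the components of $G(F_0,\nabla^2Q)$ are, up to sign,
\begin{equation}\label{eq:G}
\psi\big(N_i(Q),N_j(Q),e_i-e_j\big),\qquad i<j .
\end{equation}

Now take $k=r-1$, which is allowed in the definition of $K_{r+2}$. Replacing $y$ by $y^P$ changes $X^{r-1}G(0)$ by $\kappa^{r-1}$ times the derivative of \eqref{eq:G} at $y_2$ in the direction $\partial_3^{r-1}P$. This direction is an arbitrary element of $\cS_2$. By Step 1, for all $N_1',N_2',N_3'\in\Sigma$,
\[
\psi(N_i',N_j,e_i-e_j)+\psi(N_i,N_j',e_i-e_j)=0,\qquad i\ne j.
\]
Taking only $N_j'$ nonzero gives $\psi(N_i,\cdot\,,e_i-e_j)=0$ for $j\ne i$. For fixed $i$, the two vectors $e_i-e_j$ span $\Sigma$, so $\psi(N_i,\cdot\,,\cdot)=0$. As $N_1$ and $N_2$ span $\Sigma$, we conclude that $\psi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

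\subsubsection{Preliminaries: the forward problem}

Write $y=g+u$, where $g\in\cG_0$ and $u$ vanishes on $\partial\Omega$. In case (I), consider the map
\[
(u,p)\longmapsto\big(F^T\dv DW(F)-\nabla p,\ \det F-1\big),\qquad F=\nabla y .
\]
It sends an open subset of $\{u\in C^{20,\alpha}:u|_{\partial\Omega}=0\}\times(C^{19,\alpha}/\R)$ to $C^{18,\alpha}\times\{f\in C^{19,\alpha}:\int_\Omega f=0\}$. The integral vanishes because $\int_\Omega\det\nabla y$ depends only on the boundary values of $y$. In case (C) we use the map $u\mapsto\dv DW(F)$ between the first factors. These maps are smooth jointly in $g$ and the unknowns, and they are analytic if $W$ is analytic \cite{Valent}. Regularity of an equilibrium means that the derivative with respect to the unknowns is an isomorphism.

At $y=F_0x$, this derivative is the operator $M(\partial)$ of Section \ref{sec:lin} with Dirichlet conditions. By Plancherel's theorem and strong ellipticity,
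\[
\int_\Omega D^2W(F_0)[\nabla u,\nabla u]\ge c\,\|\nabla u\|_{L^2}^2
\]
for $u\in H^1_0(\Omega)$, subject to $\tr(F_0^{-1}\nabla u)=0$ in case (I). The standard variational theory and the Schauder estimates \cite{ADN} then show that the derivative is an isomorphism; see \cite{Valent} for case (C) and \cite{LeDret} for case (I).

The implicit function theorem now gives a branch issued from $F_0$. It also shows that on every branch the map $g\mapsto y_g\in C^{20,\alpha}(\overline\Omega)$ is smooth, and that it is analytic when $W$ is analytic.

\subsubsection{From formal equilibria to boundary data}

\paragraph{Step 1. Almost every jet satisfies the hypothesis.}
Let $\cJ$ be the set of $19$-jets, without constant term, of formal equilibria whose gradient at the origin is any $F\in\M_W$. By Lemma \ref{lem:onto}(i), the operators in \eqref{eq:rec} have constant rank as $F$ varies. Locally in $F$, we may choose right inverses of these operators and bases of the spaces $\cS_k$ that depend smoothly on $F$. Solving \eqref{eq:rec} recursively exhibits $\cJ$ as a smooth manifold, with local coordinates $(F,\theta)$. Here $\theta$ ranges over a Euclidean space and lists the free components in $\cS_2,\dots,\cS_{19}$. The jet depends polynomially on $\theta$. Since the $R_k$ have no constant or linear terms, the tangent space of $\cJ$ at the jet $F_0x$ is $\cS_1\oplus\dots\oplus\cS_{19}$.

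Let $\Pi=\Pi_{19}$ be the polynomial of Remark \ref{rem:poly}. For simple $F$, the polynomial $\theta\mapsto\Pi(F,\theta)$ is nonzero by Proposition \ref{prop:formal}. Almost every $F\in\M$ is simple. By Fubini's theorem, $\{\Pi=0\}$ is a closed null subset of $\cJ$.

\paragraph{Step 2. The boundary data control the jet.}
For $x\in\overline\Omega$, let $\Theta_x(g)\in\cJ$ be the $19$-jet of $y_g$ at $x$, without constant term. The map $\Theta_x$ is smooth on $\cO$, and its differential is continuous in $(g,x)$.

Let $P\in\cS_1\oplus\dots\oplus\cS_{19}$. The polynomial $P(\cdot-x)$ belongs to $\cG$, and it is tangent to $\cG_0$ at $g_0$. It solves the linearized equations, so by uniqueness it is the solution of the linearized Dirichlet problem with its own boundary values. Hence $d\Theta_x(g_0)$ sends it to $P$, and $d\Theta_x(g_0)$ is onto. By compactness of $\overline\Omega$, there is a neighborhood $\cO'$ of $g_0$ on which all the maps $\Theta_x$ are submersions.

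\paragraph{Step 3. Conclusion.}
For $x\in\Omega$, let
\[
\mathcal Z_x=\{g\in\cO:\Pi(\Theta_x(g))=0\}.
\]
This set is closed in $\cO$. By Steps 1 and 2, $\mathcal Z_x\cap\cO'$ has measure zero. If $W$ is analytic, $\Pi\circ\Theta_x$ is an analytic function on the connected manifold $\cO$, and we have just seen that it is not identically zero. In that case all of $\mathcal Z_x$ has measure zero, and we take $\cO'=\cO$. (The passage from one good experiment to almost all by analyticity is also used in \cite{BHOT}.)

Let $x$ run through a countable dense subset of $\Omega$. The union of the sets $\mathcal Z_x\cap\cO'$ is meager and has measure zero. For $g\in\cO'$ outside this union, $y_g$ satisfies Hypothesis \ref{hyp} with $r=19$ on a dense subset of $\Omega$. The set of points where the hypothesis holds is open, by Remark \ref{rem:poly}. This proves Theorem \ref{thm:generic}. \qed

\begin{thebibliography}{99}\small

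\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AKP} B. Alheit, S. Kumar and M. Peirlinck, \emph{CANN-EUCLID: unsupervised constitutive artificial neural network model discovery from full-field data}, arXiv:2606.14565.

\bibitem{BMU} G. Bal, F. Monard and G. Uhlmann, \emph{Reconstruction of a fully anisotropic elasticity tensor from knowledge of displacement fields}, SIAM J. Appl. Math. 75 (2015), 2214--2231.

\bibitem{BU} G. Bal and G. Uhlmann, \emph{Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions}, Comm. Pure Appl. Math. 66 (2013), 1629--1652.

\bibitem{Ball} J. M. Ball, \emph{Differentiability properties of symmetric and isotropic functions}, Duke Math. J. 51 (1984), 699--728.

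\bibitem{BHOT} N. Boull\'e, D. Halikias, S. E. Otto and A. Townsend, \emph{One-shot identification of analytic systems}, arXiv:2611.30470.

\bibitem{DDS} R. De Pascalis, M. Destrade and G. Saccomandi, \emph{The stress field in a pulled cork and some subtle points in the semi-inverse method of nonlinear elasticity}, Proc. R. Soc. A 463 (2007), 2945--2959.

\bibitem{E54} J. L. Ericksen, \emph{Deformations possible in every isotropic, incompressible, perfectly elastic body}, Z. Angew. Math. Phys. 5 (1954), 466--489.

\bibitem{E55} J. L. Ericksen, \emph{Deformations possible in every compressible, isotropic, perfectly elastic material}, J. Math. and Phys. 34 (1955), 126--128.

\bibitem{FKD} M. Flaschel, S. Kumar and L. De Lorenzis, \emph{Unsupervised discovery of interpretable hyperelastic constitutive laws}, Comput. Methods Appl. Mech. Engrg. 381 (2021), 113852.

\bibitem{JK} D. Johansson and Y. Kian, \emph{Recovery of nonlinear material parameters in a quasilinear Lam\'e system}, arXiv:2601.15881.

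\bibitem{LeDret} H. Le Dret, \emph{Constitutive laws and existence questions in incompressible nonlinear elasticity}, J. Elasticity 15 (1985), 369--387.

\bibitem{Leygue} A. Leygue, M. Coret, J. R\'ethor\'e, L. Stainier and E. Verron, \emph{Data-based derivation of material response}, Comput. Methods Appl. Mech. Engrg. 331 (2018), 184--196.

\bibitem{Ogden} R. W. Ogden, \emph{Non-Linear Elastic Deformations}, Ellis Horwood, 1984.

\bibitem{VFM} F. Pierron and M. Gr\'ediac, \emph{The Virtual Fields Method}, Springer, 2012.

\bibitem{PG} F. Pierron and M. Gr\'ediac, \emph{Towards Material Testing 2.0. A review of test design for identification of constitutive parameters from full-field measurements}, Strain 57 (2021), e12370.

\bibitem{RS} R. S. Rivlin and D. W. Saunders, \emph{Large elastic deformations of isotropic materials VII. Experiments on the deformation of rubber}, Philos. Trans. Roy. Soc. London Ser. A 243 (1951), 251--288.

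\bibitem{SW} T. Schuster and A. W\"ostehoff, \emph{On the identifiability of the stored energy function of hyperelastic materials from sensor data at the boundary}, Inverse Problems 30 (2014), 105002.

\bibitem{SS} J. Seydel and T. Schuster, \emph{On the linearization of identifying the stored energy function of a hyperelastic material from full knowledge of the displacement field}, arXiv:1511.04259.

\bibitem{Spencer} D. C. Spencer, \emph{Overdetermined systems of linear partial differential equations}, Bull. Amer. Math. Soc. 75 (1969), 179--239.

\bibitem{Thak} P. Thakolkaran, A. Joshi, Y. Zheng, M. Flaschel, L. De Lorenzis and S. Kumar, \emph{NN-EUCLID: deep-learning hyperelasticity without stress data}, J. Mech. Phys. Solids 169 (2022), 105076.

\bibitem{Valent} T. Valent, \emph{Boundary Value Problems of Finite Elasticity}, Springer, 1988.

\end{thebibliography}

\end{document}
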